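\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{reg}[thm]{Regularity}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GR}{\Gamma_{\mathbb{R}}}
\newcommand{\dm}{\,d^{\times}}
\newcommand{\hf}{\tfrac12}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fM}{\mathfrak{M}^{(3)}_{-\alpha}(s;H)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The inverse Motohashi formula]{A Short Proof of the Inverse Motohashi Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

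\begin{abstract}
Kwan used periods of a $\mathrm{GL}(3)$ Eisenstein series to prove an exact identity between the shifted cubic moment of Maass form $L$-functions and a shifted fourth moment of the Riemann zeta function, with all fourteen main terms in the shape predicted by the moment conjectures. We prove this identity on the upper half-plane, for the same test functions and a larger range of parameters, and we correct its normalizing constants. The proof applies one absolutely convergent functional to a product of two classical Eisenstein series. A single Bessel integral gives the eight main terms of the cubic moment, and a Gaussian integral recovers Kwan's integral transform.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Motohashi \cite{Mo93, Mo97} showed that a weighted fourth moment of $\zeta(1/2+it)$ can be expanded in cubes of central values of $\mathrm{GL}(2)$ $L$-functions. The opposite direction, in which the weight on the cubic moment is prescribed, underlies the Weyl-type bounds of Conrey--Iwaniec \cite{CI00}, Ivi\'c \cite{Iv01} and Petrow--Young \cite{PY20}. Motohashi \cite{Mo99} indicated that such an inversion should be possible, and Petrow \cite{Pe15} and Frolenkov \cite{Fr20} proved approximate versions for holomorphic forms. Our subject is the exact inversion for even Maass forms of level one, due to Kwan \cite{KwII}.

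\subsection{Moment conjectures}
The recipe of Conrey--Farmer--Keating--Rubinstein--Snaith \cite{CFKRS} predicts eight main terms for the shifted cubic moment, one for each choice of signs of the three shifts. It predicts six for the shifted fourth moment. An exact identity between the two moments should contain both sets, and Kwan's formula displays all fourteen in closed form.

\subsection{Earlier approaches through periods}
Bruggeman--Motohashi \cite{BM05} removed Kloosterman sums from the proof of Motohashi's formula. Michel--Venkatesh \cite[Section 4.5]{MV10} and Reznikov \cite{Re08} then explained the formula through the divergent integral of a product of two Eisenstein series along the imaginary axis. Nelson \cite{Ne19} made this rigorous over number fields, using regularized integrals and Sobolev norms on non-unitary representations. His identity contains fifteen degenerate functionals. Wu \cite{Wu22} and Balkanova--Frolenkov--Wu \cite{BFW21} work instead with Godement--Jacquet integrals. Blomer--Jana--Nelson \cite{BJN24} treat a product of two cusp forms and invert the local transforms, and Yang \cite{Ya26} treats non-split tori.

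Kwan \cite{KwI, KwII} passes to $\mathrm{GL}(3)$, as does Yang \cite{Ya25} over number fields. The proof in \cite{KwII} needs the Fourier expansion of the minimal Eisenstein series with its degenerate Whittaker functions. It imports from \cite{KwI} an identity for unipotent periods and the analysis of a double Mellin--Barnes integral. It then evaluates the main terms of the cubic moment in four separate calculations, with six applications of the second Barnes lemma.

\subsection{Main results}
Let $\GR(s)=\pi^{-s/2}\Gamma(s/2)$, $\Lambda(s)=\GR(s)\zeta(s)$ and $W_\mu(y)=2\sqrt y\,K_\mu(2\pi y)$. Put
\[
\gamma(w,\mu):=\prod_{\pm}\GR(\hf+w\pm\mu),\qquad Z(w,\mu):=\prod_\pm\Lambda(\hf+w\pm\mu),\qquad d^W\mu:=\frac{d\mu}{4\pi i\,|\Gamma(\mu)|^{2}}.
\]
We use the test functions of \cite{KwII}.

\begin{reg}
Fix $\eta>40$. The class $\mathcal C_\eta$ consists of the even holomorphic functions $H$ on $|\re\mu|<2\eta$ with $H(\mu)\ll e^{-2\pi|\mu|}$. For such $H$ we set $h(y):=\int_{(0)}H(\mu)W_\mu(y)\,d^W\mu$.
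\end{reg}

Let $s\in\C$ and $\alpha\in\C^3$ with $\alpha_1+\alpha_2+\alpha_3=0$, and write
\[
w_i:=s-\alpha_i-\hf\qquad(i=1,2,3).
\]
Let $\phi_j$ run over the even Hecke--Maass cusp forms for $\mathrm{SL}_2(\Z)$, with Laplace eigenvalues $1/4-\mu_j^2$, normalized as in \eqref{fourier}. The cubic moment is
\begin{equation}\label{moment}
\fM:=\sum_jH(\mu_j)\frac{\prod_{i=1}^3\Lambda(\hf+w_i,\phi_j)}{\langle\phi_j,\phi_j\rangle}+\frac1{4\pi i}\int_{(0)}H(\mu)\frac{\prod_{i=1}^3Z(w_i,\mu)}{\Lambda(1+2\mu)\Lambda(1-2\mu)}\,d\mu .
\end{equation}
The main terms are built from
\begin{align*}
M(w_1,w_2,w_3)&:=\prod_{i<j}\zeta(1+w_i+w_j)\int_{(0)}H(\mu)\prod_{i=1}^3\gamma(w_i,\mu)\,d^W\mu,\\
R_i^{\pm}&:=\frac{2H(\hf\pm w_i)}{\Lambda(2\pm2w_i)}\prod_{j\ne i}Z(\hf\pm w_i,w_j).
\end{align*}
In Kwan's notation, $\mathcal M^m_{-\alpha}(s;H)$ is the sum of the terms $M(\pm w_1,\pm w_2,\pm w_3)$ with exactly $m$ minus signs, while $\mathcal R_{-\alpha}(s;H)=\sum_iR_i^+$ and $\mathcal R_{\alpha}(1-s;H)=\sum_iR_i^-$.

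\subsubsection{The reciprocity formula}
Let $W_{-\alpha}$ be the spherical Whittaker function of $\mathrm{GL}_3(\R)$, normalized by \eqref{bump}. Let $\Omega$ be the domain given by $1/4<\re s<3/4$ and $|\re\alpha_i|<1/4$ for all $i$.

\begin{thm}\label{main}
Let $H\in\mathcal C_\eta$. As meromorphic functions of $(s,\alpha)\in\Omega$,
\begin{align}\label{mainid}
&2\,\fM+\mathcal R_{-\alpha}(s;H)+\mathcal R_\alpha(1-s;H)\notag\\
&\hspace{40pt}=\sum_{m=0}^3\mathcal M^m_{-\alpha}(s;H)+\frac12\int_{(1/2)}\zeta(2s-s_0)\prod_{i=1}^3\zeta(s_0+\alpha_i)\,(\mathcal F_\alpha H)(s_0,s)\,\frac{ds_0}{2\pi i},
\end{align}
where
\begin{align}\label{transform}
(\mathcal F_\alpha H)(s_0,s):=16\int_0^\infty\!\!\int_0^\infty\!\!\int_0^\infty &h\Big(\frac{y_1}{\sqrt{1+y_0^2}}\Big)W_{-\alpha}(x,y_1)\cos(2\pi xy_0)\notag\\
&\times\frac{x^{s_0-1}\,y_0^{2s-s_0}\,y_1^{s-\frac12}}{(1+y_0^2)^{\frac s2+\frac14-s_0}}\,\frac{dx}{x}\,\frac{dy_0\,dy_1}{y_0y_1^2}.
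\end{align}
Every term of \eqref{mainid} is holomorphic away from the hyperplanes $w_i=\pm w_j$ $(i\neq j)$.
\end{thm}

\begin{rem}\label{normal}
This is \cite[Theorem 1.3]{KwII}, where the $\alpha_i$ are small and distinct and $1/4+10^{-3}<\re s<3/4$. We have corrected four slips in the printed statement. Each is visible within \cite{KwII}.
\begin{enumerate}
\item The sum over $m$ starts at $0$, as it does in \cite[Section 6.8]{KwII}.
\item The measure $d^W\mu$ contains $\Gamma(\mu)$, as in \cite[Definition 3.8]{KwII}, and not $\GR(\mu)$.
\item Our $\mathcal F_\alpha H$ is $8$ times the integral displayed in \cite[Theorem 1.3]{KwII}. It is the function that Kwan computes with, since the Mellin--Barnes formula of \cite[Section 4]{KwII} drops the factor $1/4$ of \eqref{bump} and a factor $1/2$ from a beta integral.
\item The cubic moment carries a factor $2$. Indeed, \cite[Lemma 6.3]{KwII} obtains $\mathcal R_\alpha(1-s;H)$ from an integral against $d\mu/2\pi i$, which is twice the integral in \eqref{moment}. The factor also reflects that the even forms make up half of the spectrum.
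\end{enumerate}
\end{rem}

\subsubsection{Integral transform}
Our proof is organized around the function
\begin{equation}\label{kdef}
k_w(x):=4(1+x^2)^{w/2}\int_0^\infty h(r)\,K_w\big(2\pi r\sqrt{1+x^2}\big)\,\frac{dr}{r}\qquad(x\in\R,\ |\re w|<2).
\end{equation}

\begin{thm}\label{hyper}
Let $(s,\alpha)\in\Omega$ and $\re s_0=1/2$. Then \eqref{transform} converges absolutely, and
\begin{align*}
(\mathcal F_\alpha H)(s_0,s)={}&4\,\GR(2s-s_0)\prod_{i=1}^3\GR(s_0+\alpha_i)\\
&\times\int_0^\infty k_{w_3}(x)\;{}_2F_1\big(\tfrac{2s-s_0}2,\tfrac{1-s_0-\alpha_3}2;\hf;-x^2\big)\;{}_2F_1\big(\tfrac{s_0+\alpha_1}2,\tfrac{s_0+\alpha_2}2;\hf;-x^2\big)\,dx.
\end{align*}
\end{thm}

The case $s=1/2$ is \cite[Theorem 1.5]{KwII}; see Section \ref{concl}.

\subsection{Sketch and discussion of the argument}
Put $w=w_3$, and let $F$ be the product of the completed Eisenstein series with parameters $(w_1\pm w_2)/2$. We delete the constant Fourier coefficient of $F$, integrate what remains against $y^w\,dy/y$ along each ray $y\mapsto y(x+i)$, and average over $x$ with the weight $k_w(x)$. Written in terms of Fourier coefficients, this converges absolutely when $w_1,w_2$ are imaginary and $1<\re w<2$.

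The spectral expansion of $F$ turns this quantity into the cubic moment. Multiplying out the two Fourier series turns it into the fourth moment. We then move $w$ to the left. Each main term has exactly one source:
\begin{itemize}
\item \textbf{Cubic moment.} The constant terms of the two Eisenstein series give $M(\pm w_1,\pm w_2,w)$. The poles of the four zeta functions give $M(\pm w_1,\pm w_2,-w)$. The identity $K_w=K_{-w}$ reduces the second group to the first.
\item \textbf{Fourth moment.} The growth of $F$ at the cusp gives $R_1^\pm$ and $R_2^\pm$. The deleted coefficient gives $R_3^+$, and the continuous spectrum gives $R_3^-$.
\end{itemize}

The strategy is that of Michel--Venkatesh and Reznikov, and the closest earlier proof is Nelson's \cite{Ne19}. Like him, we use Zagier's device \cite{Za81} of subtracting Eisenstein series from $F$. Averaging over rays and removing the constant coefficient come from the Poincar\'e series of Good \cite{Go86} and Diaconu--Garrett \cite{DG09}; compare the sum over shifts in \cite{BJN24}. The continuous spectrum is continued as in \cite{Mo97}. What we add is the choice \eqref{kdef}, which produces any prescribed weight $H$ and evaluates all the main terms directly, and the Gaussian calculation that proves Theorem \ref{hyper}.

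The proof uses no automorphic forms on $\mathrm{GL}(3)$, no regularized torus period, no Kloosterman sums and no estimates for multiple Mellin--Barnes integrals. It uses no result of \cite{KwI, KwII}. The classical facts that it does use are stated in Section \ref{prel}.

\subsection{Outline}
Sections \ref{nota} and \ref{prel} fix notation and recall background. Section \ref{local} studies $k_w$ and proves Theorem \ref{hyper}. Section \ref{global} proves Theorem \ref{main}, and Section \ref{concl} contains two remarks.

\section{Notations and conventions}\label{nota}

We write $e(x)=e^{2\pi ix}$ and $d^\times y=dy/y$. Integrals against $d^\times y$ are over $(0,\infty)$ unless limits are shown. Since $\Lambda(s)=\Lambda(1-s)$, the function $Z(w,\mu)$ is symmetric and is even in each variable. The function $M$ is symmetric in its three arguments.

The triple $(w_1,w_2,w_3)$ determines $(s,\alpha)$. We set
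\[
a:=\frac{w_1+w_2}2,\qquad b:=\frac{w_1-w_2}2=\frac{\alpha_2-\alpha_1}{2},\qquad w:=w_3.
\]
When $s_0$ is present, we also set $u:=s-s_0-\alpha_3/2$ and $v:=w-u$. Then
\begin{equation}\label{dict}
\hf+u+a=2s-s_0,\quad \hf-u+a=s_0+\alpha_3,\quad \hf+v+b=s_0+\alpha_2,\quad\hf+v-b=s_0+\alpha_1 .
\end{equation}
If $(s,\alpha)\in\Omega$ and $\re s_0=1/2$, these four numbers have real parts in $(0,1)$, and $|\re w_i|<1/2$.

Let $\Gamma_2=\mathrm{SL}_2(\Z)$, let $\Gamma_\infty$ be the stabilizer of $\infty$, and let $\mathcal D$ be the standard fundamental domain in the upper half-plane $\mathfrak h$. Inner products are taken over $\mathcal D$ with respect to $dx\,dy/y^2$. For a function $F$ on $\Gamma_2\backslash\mathfrak h$ we put $F[n](y):=\int_0^1F(x+iy)e(-nx)\,dx$.

\section{Preliminaries}\label{prel}

\subsection{Bessel integrals}
The $K$-Bessel function is given by
\begin{equation}\label{K1}
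y^\nu K_\nu(2\pi y)=\int\rho^{2\nu}e^{-\pi(\rho^2+y^2/\rho^2)}\dm\rho .
\end{equation}
It is even in $\nu$, and $|K_\nu|\le K_{\re\nu}$. Substituting $y=\rho\tau$ gives, subject to absolute convergence,
\begin{equation}\label{K2}
\int\varphi(y)K_\nu(2\pi y)\dm y=\iint\varphi(\rho\tau)\,(\tau/\rho)^\nu e^{-\pi(\rho^2+\tau^2)}\dm\rho\dm\tau .
\end{equation}
In particular,
\begin{equation}\label{mellin}
\int W_\mu(y)\,y^u\dm y=\hf\gamma(u,\mu)\qquad(\re u+\hf>|\re\mu|).
\end{equation}
We also need the classical integral \cite[6.576.4]{GR}:
\begin{equation}\label{WS}
\int W_\mu(y)W_\nu(y)\,y^{u-\frac12}\dm y=\frac{\gamma(u+\nu,\mu)\,\gamma(u-\nu,\mu)}{2\,\GR(1+2u)}\qquad(\re u+\hf>|\re\mu|+|\re\nu|).
\end{equation}

For $\re u+1/2>|\re\mu|$ and $x\in\R$, define $\Phi_\mu(u;x)$ by
\begin{equation}\label{Phi}
\gamma(u,\mu)\,\Phi_\mu(u;x):=2\int W_\mu(y)\cos(2\pi xy)\,y^u\dm y .
\end{equation}
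It is holomorphic in $(u,\mu)$ and even in $\mu$. Put $p=1/2+u+\mu$ and $q=1/2+u-\mu$. Expanding the cosine and using \eqref{mellin}, we obtain
\begin{equation}\label{2F1}
\Phi_\mu(u;x)={}_2F_1(\tfrac p2,\tfrac q2;\hf;-x^2)
\end{equation}
for $|x|<1$, and hence for all real $x$ by analyticity.

\begin{lem}\label{Philem}
\begin{enumerate}
\item For each integer $N\ge0$, we have $\gamma(u,\mu)\Phi_\mu(u;x)\ll(1+|x|)^N(1+|u|)^{-N}$, locally uniformly in $\mu$ and $\re u$.
\item For $\mu\in i\R$, we have $\Phi_\mu(\hf+\mu;x)=(1+x^2)^{-\frac12-\mu}$.
\item If $|\re u|+|\re\mu|<1/2$, then
\begin{gather}
\GR(p)\GR(1-q)\,\Phi_\mu(u;x)=\iint_{\R^2}|\xi|^{p-1}|\theta|^{-q}e^{-\pi(\xi^2+(\theta-x\xi)^2)}\,d\xi\,d\theta,\label{gauss}\\
\Phi_\mu(u;x)=(1+x^2)^{-u}\,\Phi_\mu(-u;x).\label{euler}
\end{gather}
\end{enumerate}
\end{lem}

\begin{proof}
For (1), integrate by parts $N$ times with $y\partial_y$ when $|u|\geq1$. Use $(y\partial_y)^jW_\mu(y)\ll y^{1/2-|\re\mu|-\epsilon}e^{-y}$ and $(y\partial_y)^j\cos(2\pi xy)\ll(1+|x|y)^j$.

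By \eqref{K2},
\[
\GR(p)\GR(q)\,\Phi_\mu(u;x)=\iint_{\R^2}|\xi|^{p-1}|\theta|^{q-1}e^{-\pi(\xi^2+\theta^2)}e(x\xi\theta)\,d\xi\,d\theta .
\]
If $q=1$, the $\theta$-integral equals $e^{-\pi x^2\xi^2}$, and (2) follows.

If $0<\re q<1$, the Fourier transform of the distribution $|\theta|^{q-1}/\GR(q)$ is $|\theta|^{-q}/\GR(1-q)$; this is Tate's local functional equation over $\R$. Applied to the $\theta$-integral, it gives \eqref{gauss}. After the substitution $\xi\mapsto\xi/\sqrt{1+x^2}$, the quadratic form in \eqref{gauss} is symmetric in $\xi$ and $\theta$. So $(1+x^2)^{p/2}\Phi_\mu(u;x)$ is invariant under $p\leftrightarrow1-q$, that is, under $u\mapsto-u$. This is \eqref{euler}, a case of Euler's transformation.
\end{proof}

\subsection{Whittaker functions and transforms}

\begin{lem}\label{KL}
We have $h(y)\ll y^\eta e^{-y}$, and $\int_0^\infty h(y)W_\mu(y)\,dy/y^2=H(\mu)$ for $|\re\mu|<\eta$.
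\end{lem}

\begin{proof}
For $y\ge1$ the bound follows from $|W_\mu|\le W_0$ on $\re\mu=0$. For $y\le1$, the relation $2\sin(\pi\mu)K_\mu=\pi(I_{-\mu}-I_\mu)$ gives $h(y)=\sqrt y\int_{(0)}\mu H(\mu)I_\mu(2\pi y)\frac{d\mu}{2\pi i}$. Move the contour to $\re\mu=\eta$, using $I_\mu(2\pi y)\ll y^{\re\mu}/|\Gamma(1+\mu)|$. The second assertion is the Kontorovich--Lebedev inversion formula \cite[Lemma 2.10]{Mo97} when $\mu\in i\R$, and it extends by analytic continuation.
\end{proof}

The function $W_{-\alpha}$ enters only because it occurs in \eqref{transform}. It is determined by its Mellin transform \cite[Chapter X]{Bu84}: for $\re z_0$ and $\re z_1$ large,
\begin{equation}\label{bump}
\iint W_{-\alpha}(x,y_1)\,x^{z_0-1}y_1^{z_1-1}\dm x\dm y_1=\frac{\prod_{i=1}^3\GR(z_0+\alpha_i)\GR(z_1-\alpha_i)}{4\,\GR(z_0+z_1)}.
\end{equation}
The next formula is a form of the recursion of Ishii--Stade \cite{IS07}.

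\begin{lem}\label{W3}
With $b=(\alpha_2-\alpha_1)/2$,
\[
W_{-\alpha}(x,y_1)=8x^{1+\alpha_3}y_1^{1-\alpha_3}\iint K_b(2\pi\lambda_0\lambda_1)\Big(\frac{\lambda_1}{\lambda_0}\Big)^{\frac{3\alpha_3}2}e^{-\pi(\lambda_0^2+\lambda_1^2+x^2/\lambda_0^2+y_1^2/\lambda_1^2)}\dm\lambda_0\dm\lambda_1 .
\]
\end{lem}

\begin{proof}
Insert the right-hand side into the integral in \eqref{bump}. Integrating over $x,y_1$ and applying \eqref{K2} gives
\[
2\,\GR(z_0+\alpha_3)\GR(z_1-\alpha_3)\int K_b(2\pi y)K_{(z_1-z_0+\alpha_3)/2}(2\pi y)\,y^{(z_0+z_1)/2}\dm y .
\]
Since $\{-\alpha_3/2\pm b\}=\{\alpha_1,\alpha_2\}$, formula \eqref{WS} turns this into the right-hand side of \eqref{bump}.
\end{proof}

\subsection{Automorphic preliminaries}\label{auto}
The facts in this subsection are standard; see \cite{Iw02, Mo97}. Let $E_\mu(z)$ be the continuation of $\sum_{\delta\in\Gamma_\infty\backslash\Gamma_2}(\im\delta z)^{1/2+\mu}$. The completed series $E^*_\mu:=\Lambda(1+2\mu)E_\mu$ is holomorphic for $\mu\ne\pm1/2$, and
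\begin{equation}\label{const}
E_\mu^*[0](y)=\Lambda(1+2\mu)y^{\frac12+\mu}+\Lambda(1-2\mu)y^{\frac12-\mu}.
\end{equation}
Let $\phi$ be either $E_\mu^*$ or a cusp form $\phi_j$, in which case $\mu=\mu_j\in i\R$. Then, for $n\ne0$ and $\re u$ large,
\begin{equation}\label{fourier}
\phi[n](y)=\frac{\lambda_\phi(|n|)}{\sqrt{|n|}}W_\mu(|n|y),\qquad\Lambda(\hf+u,\phi)=\gamma(u,\mu)L(\hf+u,\phi)=\gamma(u,\mu)\sum_{n\ge1}\frac{\lambda_\phi(n)}{n^{\frac12+u}},
\end{equation}
where $\lambda_\phi(1)=1$. For $E^*_\mu$ we have $\lambda_\phi(n)=\tau_\mu(n):=\sum_{cd=n}(c/d)^\mu$, so that $\Lambda(1/2+u,E_\mu^*)=Z(u,\mu)$. The trivial bound $\lambda_\phi(n)\ll n^{1/2+\epsilon}$ holds uniformly for $|\re\mu|\le1/2$. If $\mu\in i\R$, then $\phi$ is real-valued.

The Hecke relations give $\zeta(2z)\sum_n\lambda_\phi(n)\tau_b(n)n^{-z}=L(z+b,\phi)L(z-b,\phi)$. Together with \eqref{WS}, this yields the Rankin--Selberg formula
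\begin{equation}\label{RS}
\Lambda(1+2u)\int\sum_{n\ne0}\phi[n](y)\,E_b^*[-n](y)\,y^{u-\frac12}\dm y=\prod_\pm\Lambda(\hf+u\pm b,\phi)\qquad(\mu,b\in i\R,\ \re u>1).
\end{equation}

If $G$ is bounded on $\Gamma_2\backslash\mathfrak h$ and invariant under $z\mapsto-\bar z$, the spectral theorem states that
\begin{equation}\label{spec}
G=\frac{\langle G,1\rangle}{\langle1,1\rangle}+\sum_j\frac{\langle G,\phi_j\rangle}{\langle\phi_j,\phi_j\rangle}\phi_j+\frac1{4\pi i}\int_{(0)}\frac{\langle G,E_\mu^*\rangle}{|\Lambda(1+2\mu)|^2}E_\mu^*\,d\mu,
\end{equation}
in the sense that the truncations to $|\mu_j|,|\mu|\le X$ converge in $L^2$.

Finally, we have $\sum_{|\mu_j|\le X}e^{-\pi|\mu_j|}/\langle\phi_j,\phi_j\rangle\ll X^2$ and $1/\zeta(1+it)\ll(1+|t|)^\epsilon$. Hecke's integral $\Lambda(1/2+u,\phi_j)=\int_1^\infty\phi_j(iy)(y^u+y^{-u})\dm y$ is bounded in vertical strips, uniformly in $j$, because $|W_{\mu_j}|\le W_0$. Hence the sum in \eqref{moment} is entire in $(w_1,w_2,w_3)$, and the integral is holomorphic wherever $\re w_i\ne\pm1/2$ for all $i$.

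\section{The integral transform}\label{local}

\subsection{The test function}
By \eqref{kdef} and Lemma \ref{KL}, $k_w(x)$ is even in $x$ and holomorphic in $|\re w|<2$. Moreover,
\begin{equation}\label{kprop}
k_w(x)\ll(1+|x|)^{2-\eta},\qquad k_{-w}(x)=(1+x^2)^{-w}k_w(x).
\end{equation}
By \eqref{K2} and a rescaling of $\rho$,
\begin{equation}\label{kgauss}
k_w(x)=4\iint h(\rho\tau)\,(\tau/\rho)^we^{-\pi(\tau^2+\rho^2+\rho^2x^2)}\dm\rho\dm\tau .
\end{equation}
The bound in \eqref{kprop} persists when absolute values are taken inside this integral. Let
\[
f_w(y):=\int_\R k_w(x)e(xy)\,dx .
\]

\begin{lem}\label{flem}
Let $-1/2<\re w<2$. Then $f_w$ is even, $f_w(y)\ll e^{-|y|}$, and
\begin{align}
f_w(0)&=2H(\hf+w),\label{f0}\\
\int f_w(y)W_\mu(y)\,y^w\dm y&=H(\mu)\gamma(w,\mu)&&(|\re\mu|<\hf+\re w),\label{f1}\\
y^{1+w}f_w(y)&=\int_{(0)}H(\mu)\gamma(w,\mu)W_\mu(y)\,d^W\mu&&(y>0).\label{f2}
\end{align}
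\end{lem}

\begin{proof}
Take the Fourier transform of the Gaussian in \eqref{kgauss} and put $r=\rho\tau$. We get
\begin{equation}\label{fQ}
f_w(y)=\int h(r)\,Q(r,y)\,r^w\dm r,
\end{equation}
where, by \eqref{K1},
\[
Q(r,y):=4\int\rho^{-1-2w}e^{-\pi(\rho^2+(r^2+y^2)/\rho^2)}\dm\rho=\frac{2\,W_{\frac12+w}\big(\sqrt{r^2+y^2}\big)}{(r^2+y^2)^{(1+w)/2}} .
\]
The function $f_w$ is bounded because $k_w$ is integrable, and $Q(r,y)\ll e^{-|y|}$ for $|y|\ge1$. This proves the decay. Setting $y=0$ and using Lemma \ref{KL} gives \eqref{f0}.

We claim that, for $y>0$ and $|\re\mu|<1/2+\re w$,
\begin{equation}\label{eigen}
\int W_\mu(r)\,Q(r,y)\,r^w\dm r=\gamma(w,\mu)\,y^{-1-w}\,W_\mu(y).
\end{equation}
Integrate both sides against $y^{1+w+u}\dm y$, with $\re u>\re w$. By \eqref{K1},
\[
\int Q(r,y)\,y^{1+w+u}\dm y=\GR(1+w+u)\,r^{(u-w-1)/2}\,W_{(u-w)/2}(r).
\]
So the left-hand side gives $\frac12\gamma(w,\mu)\gamma(u,\mu)$ by \eqref{WS}. The right-hand side gives the same by \eqref{mellin}, and the claim follows by Mellin inversion.

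To obtain \eqref{f1}, insert \eqref{fQ}, apply \eqref{eigen} with $r$ and $y$ exchanged, and use Lemma \ref{KL}. To obtain \eqref{f2}, insert the definition of $h$ into \eqref{fQ} and apply \eqref{eigen}. Both interchanges are justified by \eqref{eigen} with $w$ and $\mu$ replaced by their real parts.
\end{proof}

Formula \eqref{eigen} is a classical integral of Sonine type. It is also the rank one case of the Baxter operator identity of \cite{GLO08}. The following consequence of the lemma accounts for all eight main terms of the cubic moment.

\begin{cor}
Let $a,b\in i\R$ with $a\ne0$. As meromorphic functions on $-1/2<\re w<2$,
\begin{align}
M(a+b,a-b,w)&=2\Lambda(1+2a)\prod_\pm\zeta(1+w+a\pm b)\int f_w(y)W_b(y)\,y^{\frac12+w+a}\dm y\label{M1}\\
&=\Lambda(1+2a)\,Z(\hf+w+a,b)\int_\R k_w(x)\,\Phi_b(\hf+w+a;x)\,dx.\label{M2}
\end{align}
\end{cor}

\begin{proof}
For \eqref{M1}, insert \eqref{f2} and apply \eqref{WS} with $(u,\nu)=(a,b)$. For \eqref{M2}, insert the definition of $f_w$ and use \eqref{Phi}. All the integrals converge absolutely.
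\end{proof}

\subsection{The dual weight}
For $\re u+1/2>|\re a|$, $\re v+1/2>|\re b|$ and $|\re(u+v)|<2$, put
\[
T(u,v):=\int_\R k_{u+v}(x)\,\Phi_a(u;x)\,\Phi_b(v;x)\,dx .
\]
By \eqref{kprop} and Lemma \ref{Philem}(1), this is holomorphic in $(a,b,u,v)$. Take $N=10$ for $\Phi_a$ and $N=0$ for $\Phi_b$, and bound each of the four zeta functions by $O(|u|)$. We obtain
\begin{equation}\label{decay}
Z(u,a)Z(v,b)\,T(u,v)\ll|u|^{-6}\qquad(|\im u|\to\infty),
\end{equation}
locally uniformly in $a$, $b$, $u+v$ and $\re u$. The same bound holds with absolute values inside $T$.

\begin{proof}[Proof of Theorem \ref{hyper}]
Let $u,v$ be as in \eqref{dict}. By \eqref{2F1}, we must show that
\begin{equation}\label{FT}
\GR(2s-s_0)\prod_{i=1}^3\GR(s_0+\alpha_i)\cdot T(u,v)=\hf(\mathcal F_\alpha H)(s_0,s).
\end{equation}
Call the variable of integration in $T$ now $t$. On the left, insert \eqref{kgauss} for $k_w$, \eqref{gauss} for $\Phi_a$, and \eqref{Phi} for $\Phi_b$. This absorbs the four gamma factors. The numbers \eqref{dict} have real parts in $(0,1)$, so the last two integrals remain bounded in $t$ when absolute values are taken inside. Hence the resulting multiple integral converges absolutely.

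The $t$-integral is Gaussian. With $A=\rho^2+\xi^2$,
\[
\int_\R e^{-\pi(\rho^2t^2+(\theta-t\xi)^2)}\cos(2\pi ty)\,dt=A^{-\frac12}\,e^{-\pi(\rho^2\theta^2+y^2)/A}\cos\Big(\frac{2\pi\xi\theta y}A\Big).
\]
This is even in $\xi$ and in $\theta$. So the left-hand side of \eqref{FT} is the integral of
\begin{equation}\label{five}
64\,h(\rho\tau)K_b(2\pi y)\,e^{-\pi(\tau^2+A+(\rho^2\theta^2+y^2)/A)}\cos\Big(\frac{2\pi\xi\theta y}A\Big)\cdot\Big(\frac\tau\rho\Big)^w\frac{\xi^{2s-s_0}\,\theta^{s_0+\alpha_3}\,y^{s_0-\alpha_3/2}}{\sqrt A}
\end{equation}
over $(\rho,\xi,\tau,y,\theta)\in(0,\infty)^5$ with multiplicative Haar measure. Write $Y=\sqrt{1+y_0^2}$ and substitute
\[
\rho=\frac{\lambda_1}Y,\qquad\xi=\frac{\lambda_1y_0}Y,\qquad\tau=\frac{y_1}{\lambda_1},\qquad y=\lambda_0\lambda_1,\qquad\theta=\frac{xY}{\lambda_0}.
\]
This substitution preserves the measure, and $A=\lambda_1^2$. Since $w=s-\alpha_3-1/2$, the expression \eqref{five} becomes
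\[
64\,h\Big(\frac{y_1}Y\Big)K_b(2\pi\lambda_0\lambda_1)\,e^{-\pi(\lambda_0^2+\lambda_1^2+x^2/\lambda_0^2+y_1^2/\lambda_1^2)}\cos(2\pi xy_0)\cdot\Big(\frac{\lambda_1}{\lambda_0}\Big)^{\frac{3\alpha_3}2}\,\frac{x^{s_0+\alpha_3}\,y_0^{2s-s_0}\,y_1^{s-\frac12-\alpha_3}}{Y^{s+\frac12-2s_0}} .
\]
By Lemma \ref{W3}, integration over $\lambda_0$ and $\lambda_1$ leaves one half of \eqref{transform}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{global}

Until Section \ref{finish} we fix $w_1,w_2\in i\R$ such that $w_1,w_2,a,b$ are all non-zero, and we let $w=w_3$ vary. Put $F:=E_a^*E_b^*$. For $1<\re w<2$ we evaluate the functional
\[
\cL_w(G):=\sum_{n\ne0}\int G[n](y)\,f_w(ny)\,y^w\dm y
\]
at $G=F$ in two ways. Both involve the function $D(y):=\sum_{m\ne0}E_a^*[m](y)E_b^*[-m](y)$. By \eqref{RS},
\begin{equation}\label{diag}
\int D(y)\,y^{u-\frac12}\dm y=\frac{Z(u,w_1)Z(u,w_2)}{\Lambda(1+2u)}\qquad(\re u>1).
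\end{equation}

\subsection{Spectral expansion}

\begin{lem}\label{bounded}
Let $1<\re w<2$. Then $\cL_w$ is a bounded functional on $L^2(\Gamma_2\backslash\mathfrak h)$, and $\cL_w(1)=0$. If $\phi$ is as in \eqref{fourier} with $|\re\mu|\le1/2$, then $\cL_w(\phi)$ converges absolutely and
\begin{equation}\label{hecke}
\cL_w(\phi)=2H(\mu)\,\Lambda(\hf+w,\phi).
\end{equation}
\end{lem}

\begin{proof}
Let $\omega(y)=\min(y^2,1)$. On $\mathcal D$ we have $\sum_{\delta\in\Gamma_\infty\backslash\Gamma_2}\omega(\im\delta z)\le1+E_{3/2}(z)-y^2\ll1$. Unfolding and Parseval's identity give $\sum_n\int_0^\infty|G[n](y)|^2\omega(y)\,dy/y^2\ll\langle G,G\rangle$. By Cauchy--Schwarz,
\[
|\cL_w(G)|^2\ll\langle G,G\rangle\int_0^\infty\sum_{n\ne0}|f_w(ny)|^2\,\frac{y^{2\re w}}{\omega(y)}\,dy .
\]
The sum is $O(e^{-y}/y)$, so the integral converges for $\re w>1$. Clearly $\cL_w(1)=0$. For \eqref{hecke}, substitute $y\mapsto y/|n|$ and use \eqref{fourier} and \eqref{f1}.
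\end{proof}

By \eqref{const}, we have $E_a^*[0]E_b^*[0]=\sum_\nu c_\nu y^{1+\nu}$. Here $\nu$ runs over $\pm w_1,\pm w_2$, and
\[
c_{\pm w_1}=Z(\hf\pm w_1,w_2),\qquad c_{\pm w_2}=Z(\hf\pm w_2,w_1).
\]
The next lemma is a case of Zagier's Rankin--Selberg method \cite{Za81}.

\begin{lem}\label{zagier}
The function $G:=F-\sum_\nu c_\nu E_{\frac12+\nu}$ is bounded. If $\phi=\phi_j$, or $\phi=E_\mu^*$ with $\mu\in i\R$, then
\[
\langle G,\phi\rangle=\Lambda(\hf+w_1,\phi)\,\Lambda(\hf+w_2,\phi).
\]
\end{lem}

\begin{proof}
The powers $y^{1+\nu}$ cancel, so $G[0]=D+\sum_\nu c'_\nu y^{-\nu}$ for some constants $c_\nu'$. Both $D$ and $G-G[0]$ decay exponentially as $y\to\infty$, and each $\nu$ is imaginary. Hence $G$ is bounded.

Cusp forms are orthogonal to Eisenstein series, so $\langle G,\phi_j\rangle=\langle E_a^*E_b^*,\phi_j\rangle$. For $\re u>1$, unfolding $E_u^*$ shows that $\langle E_u^*E_b^*,\phi_j\rangle$ equals \eqref{RS}. Now continue to $u=a$.

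For the Eisenstein case, note that $\im\delta z\le1$ when $z\in\mathcal D$ and $\delta\notin\Gamma_\infty$. For $\re\mu>1$, unfolding therefore gives
\[
\int_{\mathcal D}G(z)\big(E_\mu(z)-\mathbf 1_{y>1}\,y^{\frac12+\mu}\big)\frac{dx\,dy}{y^2}=\int_0^1G[0](y)\,y^{\mu-\frac12}\dm y .
\]
By the Fourier expansion of $E_\mu$, the left-hand side is meromorphic on $\re\mu>-1/2$. Add to it $\int_1^\infty G[0](y)y^{\mu-1/2}\dm y$, which converges for $\re\mu<1/2$ and continues meromorphically to $\C$. On $\re\mu=0$ the sum is $\int_{\mathcal D}GE_\mu\,dx\,dy/y^2$. On $\re\mu>1$ the sum is $\int D(y)y^{\mu-1/2}\dm y$, because each $y^{-\nu}$ contributes $(\mu-\frac12-\nu)^{-1}$ on $(0,1)$ and its negative on $(1,\infty)$. By \eqref{diag} and analytic continuation, $\langle G,E_\mu^*\rangle=Z(w_1,\mu)Z(w_2,\mu)$.
\end{proof}

\begin{prop}\label{specside}
For $1<\re w<2$, we have $\cL_w(F)=2\,\fM+\sum_\pm(R_1^\pm+R_2^\pm)$.
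\end{prop}

\begin{proof}
Apply $\cL_w$ to the truncations of \eqref{spec}, with $G$ as in Lemma \ref{zagier}. It passes under the truncated integral by absolute convergence, and it commutes with the $L^2$-limit by Lemma \ref{bounded}. Thus \eqref{hecke} and Lemma \ref{zagier} give $\cL_w(G)=2\,\fM$. By \eqref{hecke} again,
\[
\cL_w\big(c_\nu E_{\frac12+\nu}\big)=\frac{2H(\hf+\nu)}{\Lambda(2+2\nu)}\,c_\nu\,Z(\hf+\nu,w),
\]
which is $R_i^\pm$ for $\nu=\pm w_i$.
\end{proof}

\subsection{Degenerate terms and the fourth moment}
For $0<\re w<2$ with $\re w\ne1$, define
\begin{equation}\label{Jdef}
\mathcal J(w):=\int_{(0)}Z(u,a)Z(v,b)\,T(u,v)\,\frac{d\xi}{2\pi i},\qquad u=\frac w2+\xi,\quad v=\frac w2-\xi .
\end{equation}
By \eqref{decay}, this is holomorphic on each side of the line $\re w=1$.

\begin{prop}\label{geomside}
For $1<\re w<2$, we have $\cL_w(F)=\sum_{\pm,\pm}M(\pm w_1,\pm w_2,w)-R_3^++\mathcal J(w)$.
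\end{prop}

\begin{proof}
Multiplying the two Fourier series gives
\[
\cL_w(F)=\sum_{m+n\ne0}\int E_a^*[m](y)\,E_b^*[n](y)\,f_w\big((m+n)y\big)\,y^w\dm y .
\]
We have $\sum_{m\ne0}|E_a^*[m](y)|\ll y^{-1/2-\epsilon}e^{-y}$, and likewise for $b$. So this expression converges absolutely, as do the rearrangements below.

\emph{The terms with $mn=0$.} Take the part $\Lambda(1+2a)y^{1/2+a}$ of $E_a^*[0]$, substitute $y\mapsto y/|n|$, and sum over $n\neq0$. The result is the right-hand side of \eqref{M1}. The other three parts of the two constant terms arise from the substitutions
\begin{equation}\label{subs}
(a,b)\mapsto(-a,b),\quad(b,a),\quad(-b,a).
\end{equation}
These send $(a+b,a-b)=(w_1,w_2)$ to $(-w_2,-w_1)$, $(w_1,-w_2)$ and $(w_2,-w_1)$. The total is therefore $\sum_{\pm,\pm}M(\pm w_1,\pm w_2,w)$.

\emph{The terms with $mn\ne0$.} We add and subtract the diagonal $m+n=0$. By \eqref{f0} and \eqref{diag}, it equals $f_w(0)\int D(y)y^w\dm y=R_3^+$. Write $E_\mu^\circ:=E_\mu^*-E_\mu^*[0]$. By the definition of $f_w$, the sum over all $m,n\ne0$ is
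\[
\int_\R k_w(x)\int E_a^\circ(xy+iy)\,E_b^\circ(xy+iy)\,y^w\dm y\,dx .
\]
By \eqref{fourier} and \eqref{Phi},
\[
\int E_a^\circ(xy+iy)\,y^u\dm y=Z(u,a)\,\Phi_a(u;x)\qquad(\re u>1/2),
\]
and the integrand lies in $L^1\cap L^2(d^\times y)$. The same holds for $b$. Apply the Mellin--Parseval formula on $\re u=\re v=\re w/2$, and interchange the $x$- and $\xi$-integrals by \eqref{decay}. The result is $\mathcal J(w)$.
\end{proof}

Propositions \ref{specside} and \ref{geomside} show that, for $1<\re w<2$,
\begin{equation}\label{initial}
2\,\fM+\sum_\pm(R_1^\pm+R_2^\pm)+R_3^+=\sum_{\pm,\pm}M(\pm w_1,\pm w_2,w)+\mathcal J(w).
\end{equation}

\subsection{Analytic continuation and polar terms}
We continue \eqref{initial} to $0<\re w<1/2$. Apart from $\mathcal J(w)$ and the integral in \eqref{moment}, all its terms are meromorphic on $0<\re w<2$.

For these two integrals we use the usual rule. Suppose that finitely many simple poles of the integrand cross the contour $i\R$ as $\re w$ decreases through $c$. Then the continuation is the same integral, plus the residues at the poles moving to the right, minus the residues at those moving to the left. To see this, choose $w_*$ on $\re w=c$ at which the poles are distinct. Indent the contour so that each pole stays on its original side for $w$ near $w_*$, and straighten it once $\re w<c$.

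\begin{lem}\label{cross1}
The continuation of $\mathcal J(w)$ from $1<\re w<2$ to $0<\re w<1/2$ is
\[
\mathcal J(w)+\sum_{\pm,\pm}M(\pm w_1,\pm w_2,-w).
\]
\end{lem}

\begin{proof}
At $\re w=1$, the poles $u=1/2\pm a$ cross to the right in the $\xi$-plane, and the poles $v=1/2\pm b$ cross to the left. The pole $u=1/2+a$ contributes
\begin{equation}\label{res}
\Lambda(1+2a)\,Z(v,b)\,T(\hf+a,v),\qquad v=w-\hf-a,
\end{equation}
which is meromorphic on $0<\re w<2$. Since $dv/d\xi=-1$, the other three poles contribute the images of \eqref{res} under \eqref{subs}, all with a plus sign.

Now let $0<\re w<1/2$, so that $|\re v|<1/2$. By Lemma \ref{Philem}(2), \eqref{euler} and \eqref{kprop},
\[
k_w(x)\,\Phi_a(\hf+a;x)\,\Phi_b(v;x)=k_w(x)(1+x^2)^{-w}\,\Phi_b(-v;x)=k_{-w}(x)\,\Phi_b(\hf-w+a;x).
\]
Also $Z(v,b)=Z(\frac12-w+a,b)$. Hence \eqref{res} is \eqref{M2} with $-w$ in place of $w$, and it equals $M(w_1,w_2,-w)$. The substitutions \eqref{subs} supply the other signs, as before.
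\end{proof}

\begin{lem}\label{cross2}
The continuation of $2\,\fM$ from $1<\re w<2$ to $0<\re w<1/2$ is $2\,\fM+R_3^-$.
\end{lem}

\begin{proof}
The function $1/(\Lambda(1+2\mu)\Lambda(1-2\mu))$ is holomorphic near $i\R$. So the only poles that cross are those of $Z(w,\mu)$ at $\mu=\pm(1/2-w)$, when $\re w=1/2$. The pole $\mu=1/2-w$ moves to the right, and the residue there is
\[
H(\hf-w)\,\frac{Z(w_1,\hf-w)\,Z(w_2,\hf-w)\,\Lambda(2w)}{\Lambda(2-2w)\,\Lambda(2w)}=\hf R_3^- .
\]
The integrand is even in $\mu$, so the other pole contributes the same amount.
\end{proof}

\subsection{Completion of the proof}\label{finish}
By \eqref{initial} and Lemmas \ref{cross1} and \ref{cross2},
\[
2\,\fM+\sum_{i=1}^3\sum_\pm R_i^\pm=\sum_{\pm,\pm,\pm}M(\pm w_1,\pm w_2,\pm w_3)+\mathcal J(w_3)\qquad(0<\re w_3<1/2).
\]
Restrict to $0<\re w_3<1/4$. Then $(s,\alpha)\in\Omega$, because $s=1/2+(w_1+w_2+w_3)/3$. Move the contour in \eqref{Jdef} from $\re v=\re w_3/2$ to $\re v=\re w_3/3$. No pole is crossed, and the new contour is $\re s_0=1/2$. By \eqref{dict}, the functional equation of $\Lambda$ and \eqref{FT},
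\[
Z(u,a)Z(v,b)\,T(u,v)=\hf\,\zeta(2s-s_0)\prod_{i=1}^3\zeta(s_0+\alpha_i)\,(\mathcal F_\alpha H)(s_0,s).
\]
This proves \eqref{mainid} for $0<\re w_3<1/4$ and a dense set of $(w_1,w_2)\in(i\R)^2$.

The last display holds throughout the convex domain $\Omega$, so the integral in \eqref{mainid} is holomorphic there by \eqref{decay}. The same is true of $\fM$, by Section \ref{auto}. The fourteen main terms become holomorphic on $\Omega$ after multiplication by $\prod_{i<j}(w_i^2-w_j^2)$. The identity theorem, applied in one variable at a time, extends \eqref{mainid} to all of $\Omega$. \qed

\section{Concluding remarks}\label{concl}

\subsection{Comparison with Kwan's hypergeometric formula}
For $|\re w|<1/2$, Fourier inversion of \eqref{f2} gives
\[
k_w(x)=\int_{(0)}H(\mu)\,\gamma(w,\mu)\,\gamma(-w,\mu)\,\Phi_\mu(-w;x)\,d^W\mu .
\]
Insert this into Theorem \ref{hyper} at $s=1/2$, and exchange $\alpha_1$ with $\alpha_3$, which leaves $W_{-\alpha}$ unchanged. The result is \cite[Theorem 1.5]{KwII}, with the same constant $4$. This agrees with Remark \ref{normal}(3).

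\subsection{Scope}
Since the two moments in \eqref{mainid} are holomorphic on $\Omega$, the poles of the main terms cancel. The case of coincident shifts, including $s=1/2$ and $\alpha=0$, follows by taking limits. Our argument depends on splitting the product of three $L$-functions into a Rankin--Selberg integral and a Hecke integral. It therefore does not reach the $\mathrm{GL}(3)$ cusp forms of \cite{KwI}, and we have not considered the number fields or ramification treated in \cite{Ne19, Wu22, Ya25}.

\end{document}
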